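\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Rates and shift for degenerate shock and rarefaction]{Optimal convergence rates and the shift law for composite waves of degenerate Oleinik shock and rarefaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: We study the composite wave formed by a degenerate Oleinik shock and an attached rarefaction wave for a scalar viscous conservation law with non-convex flux. For the cubic flux, a weak rarefaction and a small $H^1$ perturbation, Huang, Wang and Zhang proved that this wave is asymptotically stable up to a sublinear shift. Here the flux is general, and neither the waves nor the perturbation are small. We characterize the bounded data attracted by the wave and obtain the optimal rate of uniform convergence. It is $t^{-1/2}$ for $L^1$ perturbations and $o(t^{-1/(p+1)})$ for $L^p$ perturbations, $1<p<\infty$. For every bounded $L^2$ perturbation we determine the shift up to an additive constant and an error $o(1)$. It is the sum of a Hopf--Cole term, a logarithmic drift, and an Abel-type memory integral of the initial data, which can be unbounded. This law fails in $L^p$ for every $p>2$.

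\section{Introduction}

This paper describes, for large times, the solutions of the Cauchy problem
\begin{equation}\label{eq}
u_t+f(u)_x=\mu u_{xx},\quad (t,x)\in\R_+\times\R,\qquad u(0,x)=u_0(x)=u_\pm+h(x)\quad\text{for }\pm x>0 .
\end{equation}
Here $\mu>0$, the perturbation $h$ belongs to $L^\infty(\R)$, and $f\in C^\infty(\R)$ is a non-convex flux, the model being $f(u)=u^3$. The wave pattern is selected by the Riemann problem
\begin{equation}\label{riemann}
u_t+f(u)_x=0,\qquad u(0,x)=u_\pm\quad\text{for }\pm x>0 .
\end{equation}
We treat the case in which the entropy solution of \eqref{riemann} is a shock from $u_-$ to a state $u_m$, moving with the characteristic speed $f'(u_m)$, followed without a gap by a rarefaction from $u_m$ to $u_+$.

The stability of single waves goes back to Il'in--Oleinik \cite{IO}. For non-convex fluxes, Matsumura--Nishihara \cite{MN} treated degenerate and non-degenerate shocks by weighted energy estimates, and Freist\"uhler--Serre \cite{FS} proved $L^1$ stability. Weinberger \cite{We}, Henkin \cite{He1,He2} and Gasnikov \cite{Ga} studied convergence to general wave patterns for large data. That line of work also shows that degenerate shocks drift logarithmically under integrable perturbations; see Henkin--Shananin--Tumanov \cite{HST} for a single shock.

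For the composite wave and perturbations that need not be integrable, Huang--Wang--Zhang \cite{HWZ} used the $a$-contraction method. For $f=u^3$, a weak rarefaction and a small $H^1$ perturbation, they proved uniform convergence up to a shift $\mathbf X(t)$ with $\dot{\mathbf X}(t)\to0$. Kang--Kwon--Shim \cite{KKS} obtained a uniform $L^2$ estimate for large perturbations, for fluxes close to the cubic one and weak rarefactions; they also refer to a recent small-data result for more general fluxes. Eun--Han--Kim \cite{EHK} added dispersion and, for small perturbations, allowed a rarefaction of up to $5/18$ of the shock strength. Hu--Song \cite{HS} treated Cattaneo's law. The stability theorems of \cite{HWZ,KKS,EHK} give neither a convergence rate nor an asymptotic formula for the shift.

More is known for non-degenerate shocks. For a single shock of a uniformly convex flux, Ding--Yuan--Yuan \cite{DYY} proved that uniform convergence holds exactly when $h$ has uniform zero mean. They also obtained a rate and the leading term of the shift. For Navier--Stokes shocks, a shift formula in terms of viscous Burgers potentials is given in \cite{NS}.

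We prove three results, with no smallness assumption. Theorem \ref{T1} is the counterpart of the results of \cite{DYY} for the composite wave. In the class of \cite{HWZ} it gives the rate $o(t^{-1/3})$. Theorem \ref{T2} gives the shift up to a constant and $o(1)$ for all $h\in L^2\cap L^\infty$. Theorem \ref{T3} shows that the rates are attained and that the exponent $2$ in Theorem \ref{T2} cannot be raised.

The difficulty is that the shock is characteristic on its right side. Its motion is felt far into the algebraic tail and acts back on the shock much later. We bound this effect by the Hardy--Littlewood maximal function of the shock velocity, using barriers attached to straight lines. We then close the estimate through the viscous flux $f(u)-\mu u_x$, which obeys the maximum principle and gains a small factor in the tail. Finally we compute the effect by testing against the density of a Bessel bridge. Such bridges are used for the heat equation with a moving absorbing boundary in the theory of Fisher--KPP fronts \cite{BBHR}.

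Section 2 describes the waves and states the results. Section 3 constructs the shift and derives the theorems from two a priori estimates, which are proved in Section 4. An energy estimate is left to the appendix, Section 5.

\section{Preliminaries and main results}

Throughout, $u_-<u_m<u_+$ and
\begin{equation}\label{H}
\begin{gathered}
\sigma:=\frac{f(u_m)-f(u_-)}{u_m-u_-}=f'(u_m)<f'(u_-),\qquad f''>0\ \text{ on }[u_m,u_+],\qquad f''(u_-)\ne0,\\
f(k)>f(u_m)+\sigma(k-u_m)\quad\text{for }u_-<k<u_m .
\end{gathered}
\end{equation}
For $f=u^3$ this holds whenever $u_-<0$, $u_m=-u_-/2$ and $u_+>u_m$. Decreasing patterns reduce to this case by $u\mapsto-u$. We put
\[
\delta_S=u_m-u_-,\qquad \lambda=f'(u_-)-\sigma>0,\qquad b=f''(u_-).
\]

\head{The composite wave.} The viscous Oleinik shock $u^S$ is the increasing solution, unique up to translation, of
\[
\mu (u^S)'=f(u^S)-f(u_m)-\sigma(u^S-u_m),\qquad u^S(-\infty)=u_-,\quad u^S(+\infty)=u_m .
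\]
The rarefaction wave $u^r(q)$ equals $u_m$ for $q\le\sigma$, equals $u_+$ for $q\ge f'(u_+)$, and is the inverse of $f'|_{[u_m,u_+]}$ in between. Let $u$ be the bounded solution of \eqref{eq}, and set
\[
\bar u_y(t,x)=u^S(x-\sigma t-y)+u^r(x/t)-u_m,\qquad E(t)=\inf_{y\in\R}\|u(t)-\bar u_y(t)\|_{L^\infty}.
\]

\head{The rate of a perturbation.} With $I$ running over bounded intervals, let
\[
\Omega(k)=\sup_I\Big(\Big|\int_Ih\,dx\Big|-k|I|\Big),\qquad k>0.
\]
The function $h$ has uniform zero mean exactly when
\begin{equation}\label{mean}
\Omega(k)<\infty\quad\text{for all }k>0 .
\end{equation}
In that case $\Omega$ is nonnegative, convex and nonincreasing, and we define $\e(t)>0$ by
\begin{equation}\label{eps}
t\,\e(t)^2=1+\Omega(\e(t)).
\end{equation}
We call $\omega:[1,\infty)\to(0,\infty)$ a \emph{rate} if it is nonincreasing, tends to $0$, and $t\omega(t)^2$ is nondecreasing and at least $1$. Thus $\e$ is a rate. A rate is locally Lipschitz, and
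\begin{equation}\label{rate}
|\dot\omega|\le\frac{\omega}{2t},\qquad \int_s^t\omega\le2(t-s)\,\omega(t)\quad(1\le s\le t).
\end{equation}
Any bounded $g\ge0$ tending to $0$ lies below a rate, namely $\max\{t^{-1/2},\sup_{s\ge1}g(s)\min(1,\sqrt{s/t})\}$.

Since $\Omega(k)\le\int(|h|-k)_+dx$, we have $\e(t)=O(t^{-1/2})$ for $h\in L^1$. For $h\in L^p$, $1<p<\infty$,
\begin{equation}\label{Lp}
\int_1^\infty\e^{p+1}dt\le(p+1)\int_0^{\e(1)}k^{p-2}(1+\Omega(k))\,dk<\infty,\quad\text{so}\quad \e(t)=o(t^{-\frac1{p+1}}).
\end{equation}

\head{Two functionals of the data.} Let $V_0(x)=-\int_x^0h$ for $x<0$ and $V_0(x)=0$ for $x\ge0$. Define
\begin{align}
H(t,x)&=-\frac{2\mu}{b}\ln\int_\R\frac1{\sqrt{4\pi\mu t}}\exp\Big(-\frac{(x-\lambda t-y)^2}{4\mu t}-\frac{b}{2\mu}V_0(y)\Big)dy,\label{HC}\\
\cI(t)&=\int_0^{t-t^{2/3}}h(-\lambda s)\Big(\frac1{\sqrt s}-\frac1{\sqrt{t-s}}\Big)ds.\label{mem}
\end{align}
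By the Hopf--Cole formula, $H_t+\lambda H_x+\frac b2H_x^2=\mu H_{xx}$ and $H(0,\cdot)=V_0$.

\head{Main results.} We assume \eqref{H} and $h\in L^\infty(\R)$. Constants may depend on $f$, $\mu$ and $u_0$.

\begin{theorem}\label{T1}
$E(t)\to0$ as $t\to\infty$ if and only if \eqref{mean} holds. In that case there is $Y\in C^\infty([0,\infty))$ such that
\begin{gather}
\|u(t)-\bar u_{Y(t)}(t)\|_{L^\infty}+|\dot Y(t)|\le C\e(t)\qquad(t\ge1),\label{main1}\\
\delta_SY(t)=-\int_{Y(t)-\lambda t}^0h\,dx+O\Big(\int_1^t\e^2ds\Big)\qquad(t\to\infty).\label{main2}
\end{gather}
In particular, the left side of \eqref{main1} is $O(t^{-1/2})$ if $h\in L^1$. If $h\in L^p$ with $1<p<\infty$, it is $o(t^{-1/(p+1)})$ and belongs to $L^{p+1}(1,\infty)$.
\end{theorem}

\begin{theorem}\label{T2}
If $h\in L^2(\R)$, there is a constant $c_\infty$ such that, as $t\to\infty$,
\begin{equation}\label{law}
\delta_SY(t)=H(t,Y(t))-\frac{3\mu}{f''(u_m)}\ln t+\frac{2\lambda}{f''(u_m)\,\delta_S}\sqrt{\frac\mu\pi}\;\cI(t)+c_\infty+o(1).
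\end{equation}
Here $H(t,Y(t))$ may be replaced by the explicit quantity $H\big(t,H(t,0)/\delta_S\big)$. Moreover,
\begin{equation}\label{energy}
\sup_{t\ge1}\|u(t)-\bar u_{Y(t)}(t)\|_{H^1}+\int_1^\infty\Big(|\dot Y|^2+\big\|u_{xx}-(u^S)''(\cdot-\sigma t-Y)\big\|_{L^2}^2\Big)dt<\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
{\rm(1)} If $\e(t)=O(t^{-1/2})$, in particular if $h\in L^1$, then $E(t)\ge ct^{-1/2}$ for some $c>0$ and all large $t$.

{\rm(2)} For every rate $\omega$ there is an $h$, vanishing at infinity, such that $\e\le C\omega$ and $E(t)\ge c\,\omega(t)$ for all large $t$. If $\omega\in L^{p+1}(1,\infty)$ with $1<p<\infty$, then $h\in L^p$.

{\rm(3)} For every $p>2$ there is $h\in L^p\cap L^\infty$ for which the two sides of \eqref{law} differ by at least a positive power of $t$.
\end{theorem}

\begin{remark}
The data in \cite[Theorem 2.1]{HWZ} satisfy $h\in L^2\cap L^\infty$. Two shifts that both give uniform convergence differ by $o(1)$, so the shift of \cite{HWZ} is $\mathbf X=-Y+o(1)$. For $f=u^3$, \eqref{law} reads
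\[
\mathbf X(t)=-\frac{1}{3u_m}H\Big(t,\frac{H(t,0)}{3u_m}\Big)+\frac{\mu}{6u_m^2}\ln t-\frac1{3u_m}\sqrt{\frac\mu\pi}\,\cI(t)+\text{const}+o(1).
\]
\end{remark}

\begin{remark}
If $h\in L^1$, then $H(t,Y(t))$ and $\cI(t)$ converge, and only the logarithm remains. Its coefficient is three times that of a single degenerate shock \cite{HST}. In $L^2$ the memory term cannot be dropped. If $h(x)=c|x|^{-1/2}(\ln|x|)^{-\gamma}$ near $-\infty$, with $c\neq0$ and $\frac12<\gamma<1$, then $|\cI(t)|$ grows like $(\ln t)^{1-\gamma}$.
\end{remark}

\begin{remark}
We do not compute $c_\infty$, and we do not bound the constants in terms of a norm of $h$. In particular \eqref{energy} does not replace the quantitative $L^2$ estimate of \cite{KKS}. Outside $L^2$ our description of the shift is limited to \eqref{main2}.
\end{remark}

\section{Reformulation of the problem}

\subsection{Normalization and potentials}
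The change of variables
\[
(t,x,u)\mapsto\big(t/\mu,\ (x-\sigma t)/\mu,\ \tfrac12f''(u_m)(u-u_m)\big)
\]
reduces the theorems to the case
\[
\mu=1,\qquad \sigma=u_m=0,\qquad f(u_-)=f(0)=f'(0)=0,\qquad f''(0)=2,
\]
which we assume from now on. Indeed, $\e$ changes by a bounded factor. The cut-off $t^{2/3}$ in \eqref{mem} is multiplied by a constant, and for $h\in L^2$ this changes $\cI$ by $o(1)$, by the Cauchy--Schwarz inequality. Now $u_-=-\delta_S$, $f'(u_-)=\lambda$, and $f>0$ on $(u_-,0)$. Put $\lambda_+=f'(u_+)$.

Fix $\eta>0$ such that $4\eta<\min\{\delta_S,u_+\}$, $|f''-2|\le\frac1{10}$ on $[-4\eta,4\eta]$, and $f''>0$ on $[-4\eta,u_++4\eta]$. Let $r$ be the inverse of $f'$ on the last interval. We write $U=u^S$, normalized by $U(0)=-\eta$, so that $U'=f(U)$. As $z\to-\infty$, $U-u_-$ and $U'$ decay exponentially. For $z\ge0$ we have $z=\int_{-\eta}^{U}dk/f(k)=-1/U+O(\ln(2+z))$ and $U/U'=1/U+O(1)$. Hence
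\begin{equation}\label{tail}
U'\asymp U^2\asymp(1+z)^{-2},\quad |zU'+U|\le CU'\ln(2+z),\quad |U+1/z|\le Cz^{-3/2}\qquad(z>0).
\end{equation}

Bounded solutions of \eqref{eq} are global and smooth for $t>0$, with all derivatives bounded for $t\ge\frac12$. Define the flux $J$ and the potential $W$ by
\[
J=f(u)-u_x,\qquad W_x=u,\qquad W_t=-J,\qquad W(0,x)=\int_0^xu_0 .
\]
Then $W_t+f(W_x)=W_{xx}$. We write
\[
\cL=\partial_t+f'(u)\partial_x-\partial_x^2,\qquad \cN B=B_t+f'(B)B_x-B_{xx},
\]
and note that $\cL u=\cL J=0$. The difference $D$ of two potentials satisfies
\begin{equation}\label{diff}
D_t+aD_x=D_{xx},
\end{equation}
where the bounded drift $a$ is the mean of $f'$ between the two solutions. Besides the maximum principle and interior parabolic estimates, we use two known theorems.

\smallskip
(A) (Angenent \cite{An}.) Let $w$ solve $w_t+a_1w_x+a_0w=w_{xx}$, with smooth coefficients, on $[t_1,t_2]\times[x_1,x_2]$, and let $w\ne0$ for $x=x_1,x_2$. For $t>t_1$ the number of zeros of $w(t,\cdot)$ is finite and nonincreasing, and it drops strictly across any time at which there is a multiple zero.

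(B) (Freist\"uhler--Serre \cite{FS}.) A solution whose initial value differs from a viscous shock profile by an $L^1$ function converges in $L^1$ to a translate of that viscous shock.

\smallskip
The necessity of \eqref{mean} is seen as in \cite{DYY}. If $E(t)<k$ at one time, then $|u(t,x)-u_\pm|\le k$ for large $\pm x$. Since $W(t,\cdot)-W(0,\cdot)$ is bounded, $\Omega(k)<\infty$. \emph{From now on we assume \eqref{mean}.}

\subsection{Construction of the far-field solutions}
Let $u^\pm=u_\pm+v^\pm$ be the solutions with data $u_\pm+h\mathbf 1_{\{\pm x>0\}}$, and let $J^\pm$, $W^\pm$ be their fluxes and potentials. We write $v=v^-$ and $W^-=u_-x+V$, so that
\begin{equation}\label{V}
V_t+f(u_-+V_x)=V_{xx},\qquad V(0,\cdot)=V_0 .
\end{equation}

\begin{lemma}\label{far}
{\rm(1)} For all $t\ge0$, $k>0$ and bounded intervals $I$,
\[
(u_--k)|I|-\Omega(k)\le\int_Iu\,dx\le(u_++k)|I|+\Omega(k),\qquad\Big|\int_Iv^\pm dx\Big|\le k|I|+\Omega(k).
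\]

{\rm(2)} $W(t,x)\ge lx-f(l)t-\Omega(\min\{l-u_-,u_+-l\})$ for $u_-<l<u_+$.

{\rm(3)} For all $c,T>0$ we have $|W-W^\pm|\le C_{c,T}e^{\mp cx}$ for $t\le T$. In particular $u-u^\pm\to0$ as $x\to\pm\infty$, locally uniformly in $t\ge1$.

{\rm(4)} $u_--o(1)\le u\le u_++o(1)$ uniformly as $t\to\infty$, and $\|v^\pm(t)\|_{W^{2,\infty}}\le C\e(t)$ for $t\ge1$.
\end{lemma}

\begin{proof}
The inequalities in (1)--(3) hold at $t=0$. They persist by the maximum principle for \eqref{diff}, applied to a potential minus its translate, to $W-lx+f(l)t$, and to $W-W^\pm$. The limit in (3) follows by interpolation.

Let $M$ be the limit of the nonincreasing function $\sup_xu(t,x)$, and take $t_n\to\infty$ with $u(t_n,x_n)\to M$. A subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to an entire solution that attains its maximum $M$ at the origin. This solution equals $M$ for $t\le0$, so (1) gives $M\le u_+$. The same argument gives the lower bound and $\|v^\pm(t)\|_{L^\infty}\to0$.

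Since $f''(u_\pm)\ne0$, the equation $p_t+f'(u^\pm)p_x+f''(u^\pm)p^2=p_{xx}$ for $p=v_x^\pm$ now gives Oleinik's inequality $f''(u_\pm)v^\pm_x\le C/t$ for large $t$. Average $v^\pm$ over an interval of length $t\e$ on the appropriate side of a given point. By (1) and \eqref{eps}, $|v^\pm|\le C\e+\Omega(\e)/(t\e)\le C\e$. Interior estimates bound the derivatives.
\end{proof}

\subsection{Construction of the shift function}
The shift will be a level curve of $u$. The coalescence of level curves is studied for other classes of data in \cite{LPR}; we give a direct proof of what is needed here.

\begin{lemma}\label{one}
Let $K\subset(u_-,0)$ be compact. For all large $t$ and all $k\in K$, the function $u(t,\cdot)-k$ has exactly one zero, and $u_x>0$ there.
\end{lemma}

\begin{proof}
By Lemma \ref{far}(3),(4), for large $t$ the values of $u$ lie below $K$ near $x=-\infty$ and above $K$ near $x=+\infty$, locally uniformly in time. Fix $k\in K$. By (A), the zeros of $u-k$ are eventually simple and form smooth curves $\xi_1<\dots<\xi_n$, with $n$ odd. If $n\ge3$, then
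\[
\frac d{dt}\int_{\xi_1}^{\xi_2}(u-k)\,dx=u_x(t,\xi_2)-u_x(t,\xi_1)\le-u_x(t,\xi_1),
\]
so the positive function $u_x(t,\xi_1)$ is integrable in time. As $\frac d{dt}[W(t,\xi_1)-k\xi_1]=u_x(t,\xi_1)-f(k)$, we get $W(t,\xi_1)-k\xi_1\le C-f(k)t$. On the other hand, a convex combination of the bounds of Lemma \ref{far}(2) for the slopes $0$ and $l\in(u_-,k)$ gives $W-kx\ge-\frac klf(l)t-C_l$. For $l$ close to $u_-$ this is a contradiction. Thus $n=1$.

At a time when the level $k$ is attained once and transversally, so are all nearby levels, and by (A) this persists. A finite covering of $K$ ends the proof.
\end{proof}

For large $t$ we define $Y(t)$ by
\begin{equation}\label{Y}
u(t,Y(t))=-\eta,\qquad\text{so that}\qquad \dot Y=\frac{J_x}{u_x}(t,Y(t)),
\end{equation}
and we extend it smoothly to $[0,\infty)$. We write
\[
z=x-Y(t),\qquad \phi(t,z)=u(t,Y(t)+z)-U(z).
\]
For large $t$, $u+\eta$ has the sign of $z$.

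\begin{lemma}\label{layer}
As $t\to\infty$, $\dot Y\to0$, and $\phi\to0$ in $C^2_{\rm loc}(\R)$ and uniformly on $z\le0$. For each $A>0$, $\inf_{z\ge A}u\ge U(A)-o(1)$.
\end{lemma}

\begin{proof}
We first show that $J\to0$ uniformly on $\{u\in K\}$, for each compact $K\subset(u_-,0)$. Let $\delta>0$ be small and $M=\|u_0\|_{L^\infty}$.

By Lemma \ref{far}(4), $f(u)\ge-\delta M^2/2$ for $t\ge T$. Put
\[
Z=J+\alpha(t)(2M^2-u^2),\qquad \alpha(t)=\delta+C_1e^{-\delta^2M^2(t-T)/4},
\]
with $C_1>0$ so large that $Z(T)\ge0$. Where $Z\le0$ we have $u_x\ge\delta M^2/2$, and hence $\cL Z=\dot\alpha(2M^2-u^2)+2\alpha u_x^2\ge0$. Thus $Z\ge0$, and $J\ge-2M^2\delta-o(1)$ on $\R$.

For the upper bound we use the classical comparison of steepness. The set $\{f>\delta\}\cap(u_-,0)$ is an interval $(k_1,k_2)\supset K$ with $f'(k_1)>0>f'(k_2)$. Let $U_\delta'=f(U_\delta)-\delta$ be the stationary shock from $k_1$ to $k_2$, and let $T$ be given by Lemma \ref{one} for $[k_1,k_2]$. Let $\underline u$ be the solution with $\underline u(T,x)=U_\delta(\theta x)$. If $\theta>0$ is small, then for every $y$ the function $u(T,\cdot)-\underline u(T,\cdot+y)$ has positive slope at each zero, and so has just one zero. By (A) this remains true at later times. Therefore $u(t,x)=\underline u(t,x')$ implies $u_x(t,x)>\underline u_x(t,x')$. By (B) and interpolation, $\underline u$ converges in $W^{1,\infty}$ to a translate of $U_\delta$. Hence $J\le\delta+o(1)$ on $\{u\in K\}$.

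Since $\delta$ is arbitrary, the claim follows. The equation $u_x=f(u)-J$ gives $\phi\to0$ locally uniformly, and interpolation gives convergence in $C^2_{\rm loc}$. Then $\dot Y\to0$ by \eqref{Y}. Finally, Lemma \ref{one} shows that for large $t$ we have $u\le u(t,Y-A)$ on $z\le-A$ and $u\ge u(t,Y+A)$ on $z\ge A$. With Lemma \ref{far}(4), this gives the remaining assertions.
\end{proof}

\subsection{Comparison with the rarefaction wave}

\begin{lemma}\label{fan}
Let $\omega\ge\e$ be a rate. Suppose that, for large $t$, $|Y(t)|\le t\omega(t)$ and $u(t,x)\ge-\omega(t)$ for $x\ge t\omega(t)$. Then, for large $t$,
\[
u\le u^r(x/t)+C\omega(t)\quad(x\in\R),\qquad u\ge u^r(x/t)-C\omega(t)\quad(x\ge t\omega(t)).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $q^*=f'(u_++\eta)$, $A(t)=A_1+\int_1^t\omega$, and $B=r((x+A)/t)$ on $0\le x+A\le q^*t$. Choose $T$ such that $\cN B=r'\omega/t-r''/t^2>0$ and $u\le u_++\eta$ for $t\ge T$. Take $A_1$ so large that $A\ge t\omega$ and $q^*T-A(T)\le Y(T)$. Then $u<0\le B$ at time $T$ and on the left boundary, and $u\le B$ on the right boundary. Hence $u\le B$, while $u<0$ to the left of this region. As $A\le Ct\omega$, we obtain the upper bound for $x\le\lambda_+t$, and also $f'(u)\le Cx/t$ for $x\ge t\omega$.

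\emph{Step 2.} Fix a large $t$ and let $L=t\omega(t)\ge\sqrt t$. For $t/2<s\le t$ and $x>L$ we have $f''(u)\ge c>0$ and $f'(u)\le Cx/t$. Put $\xi=L/(x-L)$ and $P=K/(s-t/2)+K\xi^2/t$. Then
\[
P_s+f'(u)P_x-P_{xx}\ge-\frac{K}{(s-t/2)^2}-\frac{CK}{t^2}(\xi^2+\xi^3+\xi^4)\ge-\frac CKP^2 .
\]
For large $K$, $P$ is a supersolution of the equation $p_s+f'(u)p_x+f''(u)p^2=p_{xx}$ satisfied by $u_x$, and it is infinite on the parabolic boundary. Therefore
\begin{equation}\label{ole}
u_x(t,x)\le C/t\qquad\text{for }x\ge2L .
\end{equation}
For $x\ge\lambda_+t$, Lemma \ref{far}(1) and $\Omega(\omega)\le\Omega(\e)\le L\omega$ now give
\[
u(t,x)\le\frac1L\int_{x-L}^xu+C\omega\le u_++C\omega .
\]
This completes the upper bound.

\emph{Step 3.} Fix a large $t_0$, and put $\omega_0=\omega(t_0)$ and $\lambda_*=f'(u_+-\omega_0)$. Let $g(\xi)=-\ln(1+e^{-\xi})$, $A(t)=K\int_1^t\omega$, and
\[
B=r(\Theta),\qquad \Theta=\lambda_*+t^{-1/2}g(\xi),\qquad \xi=\frac{x-\lambda_*t-A(t)}{\sqrt t}.
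\]
We have $0\le\min\{(x-A)/t,\lambda_*\}-\Theta\le t^{-1/2}$. So $B$ is defined for $x\ge t\omega(t)$ and $t\ge T$, where $T$ depends on $K$ but not on $t_0$. From $g'=1/(1+e^\xi)$ one checks, separately for $\xi\ge0$ and $\xi\le0$, that $gg'-\frac12g-\frac12\xi g'-g''\le Cg'$. Hence, for large $K$,
\[
\cN B=r'\Big[\frac{gg'-\frac12g-\frac12\xi g'-g''}{t^{3/2}}-\frac{K\omega g'}{t}\Big]-\frac{r''g'^2}{t^2}\le\frac{r'g'}{t}\big(Ct^{-1/2}-K\omega\big)\le0,
\]
and $B<-\omega\le u$ at $x=t\omega(t)$. On $t\omega(t)\le x\le y$, the function $S(t,x,y)=\int_x^y(B-u)$ satisfies
\[
S_t+a(t,x)S_x+a(t,y)S_y\le S_{xx}+S_{yy},
\]
where $a$ is the mean of $f'$ between $B$ and $u$. It vanishes for $x=y$, and $S_x>0$ for $x=t\omega(t)$. Apply the maximum principle to $S-\delta e^{Ct}(1+y^2)$ and let $\delta\to0$. Using $B\le u_+-\omega_0$ and Lemma \ref{far}(1),(3), we get
\[
S(t_0,x,y)\le\sup S(T,\cdot,\cdot)\le\Omega(\omega_0)+C_T\le Ct_0\omega_0^2 .
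\]
Let $L=t_0\omega_0$. Since $B$ increases in $x$, \eqref{ole} gives, for $x\ge2L$,
\[
(B-u)(t_0,x)\le L^{-1}S(t_0,x,x+L)+C\omega_0\le C\omega_0 .
\]
Also $B(t_0,x)\ge u^r(x/t_0)-C\omega_0$. For $L\le x\le2L$ the lower bound follows directly from the hypothesis.
\end{proof}

By Lemma \ref{layer}, $Y=o(t)$ and $\inf_{z\ge\sqrt t}u\ge-o(1)$. So the hypotheses of Lemma \ref{fan} hold for some rate. Use Lemma \ref{layer} for $z\le A$ and both lemmas for $z\ge A$, and then let $A\to\infty$. This gives
\begin{equation}\label{qual}
\Delta(t):=\sup_{z\in\R}|\phi(t,z)-u^r(z/t)|\longrightarrow0 .
\end{equation}

The quantitative information is contained in the next two propositions, which are proved in Section 4. For a large time $T_0$, fixed there, put
\begin{equation}\label{m}
m(t)=t^{-3/4}+\sup_{T_0\le s<t}\frac{|Y(t)-Y(s)|}{t-s}\ \ge|\dot Y(t)|\qquad(t>T_0).
\end{equation}

\begin{proposition}[A priori estimates]\label{P1}
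For $t>T_0$,
\begin{gather}
\Big|\phi(t,z)-\frac z{2t}\Big|\le C\Big(m(t)+\frac{z^2}{t^2}\Big)\qquad(z\ge0),\label{right}\\
m(t)+\sup_{z\le0}|\phi(t,z)|\le C\e(t).\label{left}
\end{gather}
If $h\in L^2$, then $m$ and $\sup_{z\le0}|\phi(\cdot,z)|/(1+|z|)$ belong to $L^2(T_0,\infty)$.
\end{proposition}

\begin{proposition}[The potential at the shock]\label{P2}
As $t\to\infty$,
\begin{equation}\label{Wleft}
W(t,Y(t))=V(t,Y(t))-\delta_SY(t)+\int_{-\infty}^0(U-u_-)\,dz+o(1).
\end{equation}
Put $\tau=s(t-s)/t$ and $\cK(t,s)=\tau^{-1/2}\partial_s\tau$. For $T_0\le T<t$,
\begin{equation}\label{Wright}
\Big|W(t,Y(t))-\frac32\ln t-\frac1{\sqrt\pi}\int_T^t\dot Y\cK\,ds-c(T,t)\Big|\le C\int_T^t\big(m^2+m\tau^{-3/4}\big)ds+CT^{-1/4},
\end{equation}
where $C$ is independent of $T$ and $t$, and $c(T,t)$ has a finite limit as $t\to\infty$ for each $T$.
\end{proposition}

\subsection{Time-asymptotic behaviors}

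\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{left} and \eqref{rate}, $|\dot Y|\le C\e$ and $|Y|\le Ct\e$. For $z\ge t\e$ we have $|U(z)|\le C/(t\e)\le C\e$. So \eqref{right} gives $u\ge-C\e$ for $t\e\le z\le q_0t$, if $q_0>0$ is small, and \eqref{qual} gives $u>0$ for $z\ge q_0t$ and large $t$. Thus Lemma \ref{fan} applies with $\omega=C_1\e$ for a large $C_1$, and it yields \eqref{main1} on $x\ge C_1t\e$. On $x\le C_1t\e$ both $u^r(x/t)$ and $\phi$ are $O(\e)$, by \eqref{right} and \eqref{left}. This proves \eqref{main1}.

Put $Q(t)=\int_1^t\e^2$. For $t\ge2$ we have $\ln t\le Q$ and $\sqrt t\,\e\le t\e^2\le2Q$. Also $|\cK|\le\tau^{-1/2}$, $\tau^{-1}=s^{-1}+(t-s)^{-1}$, and $s^{-1/2}\le\e(s)\le\e(t)\sqrt{t/s}$. Therefore
\[
\int_{T_0}^t\e(s)(\tau^{-1/2}+\tau^{-3/4})\,ds\le CQ(t),
\]
and \eqref{Wright} gives $W(t,Y)=O(Q)$. Let $G_t$ be the heat kernel. By \eqref{V} and Duhamel's formula, $V(t,x)=(G_t*V_0)(x-\lambda t)+O(Q)$. Moreover $|G_t*V_0-V_0|\le\Omega(\e)+C\sqrt t\,\e\le CQ$. Now \eqref{main2} follows from \eqref{Wleft}, and the last assertions follow from \eqref{Lp}.
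\end{proof}

\begin{lemma}\label{burgers}
If $h\in L^2$, then $\sup_{x\le\lambda t/2}|V(t,x)-H(t,x)|\to0$ and $\|H_x(t)\|_{L^\infty}=o(t^{-1/3})$.
\end{lemma}

\begin{proof}
The bound on $v^\pm$ in Lemma \ref{far}(4) used only $f''(u_\pm)\neq0$, so it applies to the quadratic flux as well. With \eqref{Lp} this gives the second claim.

Let $V^R$ and $H^R$ solve the equations of $V$ and $H$ with initial value $V_0(\min\{x,-R\})$. Put $w=V^R_x$ and $\delta=\|w(0)\|_{L^2}=\|h\|_{L^2(-\infty,-R)}$. We claim that, for large $R$,
\begin{equation}\label{cube}
\int_0^\infty\|w(t)\|_{L^\infty}^3dt\le C\delta^2,
\end{equation}
with $C$ independent of $R$. Duhamel's formula and $\|w(t)\|_{L^2}\le\delta$ give $\|w(t)\|_{L^\infty}\le C\delta t^{-1/4}$ for $t\le2$. So $w$ is small for $t\ge1$, and $bw_x\le C/t$ for $t\ge2$. If $t\ge2$ and $\|w(t)\|_{L^\infty}>2k$, this one-sided bound implies
\[
ctk^2\le\int(|w(t)|-k)_+dx\le\int(|w(0)|-k)_+dx .
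\]
Such times therefore have measure at most $Ck^{-2}\int(|w(0)|-k)_+dx$. Integration against $k^2dk$ proves \eqref{cube}.

Now $V^R$ solves the equation of $H^R$ up to an error $O(\|w\|^3_{L^\infty})$, so $|V^R-H^R|\le C\delta^2$. Each of $V-V^R$ and $H-H^R$ solves \eqref{diff} with a drift that tends uniformly to $\lambda$, and is initially bounded by $C_Re^{\lambda x/4}$. Both are thus bounded by $C_R'\exp\big(\frac\lambda4(x-\frac23\lambda t)\big)$. Let $t\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $m\in L^2(T_0,\infty)$ and $m=o(t^{-1/3})$. The right side of \eqref{Wright} is then at most $C\int_T^\infty m^2+CT^{-1/12}$. For fixed $T$, both $c(T,t)$ and $\int_{T_0}^T\dot Y\cK\,ds$ converge as $t\to\infty$. Letting $t\to\infty$ and then $T\to\infty$, we see that
\begin{equation}\label{conv}
W(t,Y(t))-\frac32\ln t-\frac1{\sqrt\pi}\int_{T_0}^t\dot Y\cK\,ds\quad\text{has a finite limit.}
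\end{equation}

It remains to express the integral through $h$. Let $\cK_0=s^{-1/2}-(t-s)^{-1/2}$ and $t_*=t-t^{2/3}$. Since
\[
\cK=s^{-1/2}\sqrt{1-s/t}-(t-s)^{-1/2}\sqrt{s/t},
\]
we have $|\cK-\cK_0|\le t^{-1/2}$. As $\dot Y\in L^2$ and $\dot Y=o(t^{-1/3})$,
\[
\int_{T_0}^t\dot Y\cK\,ds=\int_{T_0}^{t_*}\dot Y\cK_0\,ds+o(1).
\]
Put $Z(s)=Y(s)-V_0(-\lambda s)/\delta_S$. We have $|Y|\le C\sqrt s$ and $|V_0(x)-V_0(y)|\le\|h\|_{L^2}|x-y|^{1/2}$, so \eqref{main2} gives $Z=O(s^{1/4})+o(s^{1/3})=o(s^{1/3})$. Therefore
\[
\int_{T_0}^{t_*}\dot Z\cK_0\,ds=\big[Z\cK_0\big]_{T_0}^{t_*}+\frac12\int_{T_0}^{t_*}Z\big(s^{-\frac32}+(t-s)^{-\frac32}\big)ds\longrightarrow-\frac{Z(T_0)}{\sqrt{T_0}}+\frac12\int_{T_0}^\infty Zs^{-\frac32}ds .
\]
Since $\dot Y-\dot Z=-\lambda h(-\lambda s)/\delta_S$, \eqref{conv} becomes
\[
W(t,Y(t))=\frac32\ln t-\frac{\lambda}{\delta_S\sqrt\pi}\,\cI(t)+\text{const}+o(1).
\]
Together with \eqref{Wleft} and Lemma \ref{burgers}, this is \eqref{law}.

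By the Cauchy--Schwarz inequality, $\cI=O(\sqrt{\ln t})$. Thus \eqref{law} and $H_x=o(t^{-1/3})$ give $Y-H(t,0)/\delta_S=o(t^{1/6})$, and then $H(t,Y)-H(t,H(t,0)/\delta_S)\to0$. The estimate \eqref{energy} is proved in Section 5.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) By Theorem \ref{T1}, $|u(s,x)-u_+|\le Ct^{-1/2}$ for $t/2\le s\le t$ and $|x-\lambda_+s|\le2\sqrt t$. After parabolic rescaling in the frame of speed $\lambda_+$, interior estimates give $|u_{xx}(t,x)|\le Ct^{-3/2}$ for $|x-\lambda_+t|\le\sqrt t$. Take the second difference of step $\theta\sqrt t$, $0<\theta\le1$, at the corner $x=\lambda_+t$ of $u^r$. For $|y-Y(t)|\le1$ we get
\[
4\|u(t)-\bar u_y(t)\|_{L^\infty}\ge(c\theta-C\theta^2)t^{-1/2}-Ct^{-1}.
\]
For the other $y$ the distance is bounded below by a positive constant. A small $\theta$ gives the claim.

(2) If $t\omega^2$ is bounded, take $h=0$ and use (1). Otherwise, for all large integers $j$ choose $t_j$ with $t_j\omega(t_j)^2=2^j$; then $t_{j+1}\ge2t_j$. Put $a_j=\omega(t_j)\le\eta$ and $h=\sum_ja_j\mathbf 1_{I_j}$, where the $I_j\subset(0,\infty)$ are disjoint intervals of length $t_ja_j$ and center $x_j$. Then
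\[
\Omega(\omega(t))\le\sum_{t_j<t}2^j\le2t\omega(t)^2,\qquad \|h\|_{L^p}^p=\sum_jt_ja_j^{p+1}\le2\int_1^\infty\omega^{p+1}dt .
\]
The first inequality gives $\e\le2\omega$.

Let $u_++w_j$ be the solution with initial value $u_++a_j\mathbf 1_{I_j}$. Its excess mass is $2^j$, so Oleinik's inequality gives $0\le w_j\le C\sqrt{2^j/t}$. The moment $Q_j=2^{-j}\int(x-x_j-\lambda_+t)^2w_j\,dx$ satisfies
\[
\dot Q_j\le2+C\|w_j\|_{L^\infty}\sqrt{Q_j},\qquad Q_j(0)\le2^jt_j .
\]
Hence $Q_j\le C2^jt$ for $t\ge t_j$, and half of the mass lies in $|x-x_j-\lambda_+t|\le C\sqrt{2^jt}$. For $t_j\le t\le t_{j+1}$, the maximum of $w_j$ on this set is therefore at least $2c\,\omega(t)$, with $c>0$ independent of $j$.

Let $u_j$ solve \eqref{eq} with the single perturbation $a_j\mathbf 1_{I_j}$. As $x_j\to\infty$, $u_j-u_+-w_j$ tends to $0$ uniformly on the space-time set just described. Choose the $x_j$ successively so large that this difference is at most $c\,\omega(t_{j+1})$ in absolute value. Since $u\ge u_j$ and $\bar u_y\le u_+$, we get $E(t)\ge c\,\omega(t)$.

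(3) Let $1/p<\alpha<1/2$ and $h=-(1+|x|)^{-\alpha}\mathbf 1_{\{x<0\}}$. Then $\Omega(k)\le Ck^{1-1/\alpha}$, so $\e\le Ct^{-\alpha/(1+\alpha)}$, and \eqref{main2} gives $Y\asymp t^{1-\alpha}$. Lemma \ref{far}(2) with $l=Y/(2t)$ gives $W(t,Y)\ge ct^{1-2\alpha}$ for large $t$. By comparison,
\[
|V-H|\le C\int_0^t\|v\|_{L^\infty}^3ds\le Ct^{(1-2\alpha)/(1+\alpha)} .
\]
So \eqref{Wleft} yields $H(t,Y)-\delta_SY\ge\frac c2t^{1-2\alpha}$. The other terms in \eqref{law} are $O(t^{1/2-\alpha})$, whatever the cut-off in \eqref{mem}.
\end{proof}

\section{A priori estimates}

This section proves Propositions \ref{P1} and \ref{P2}. From Section 3 it uses only the results up to \eqref{qual}.

\head{Estimate to the right of the shock.}

\begin{lemma}\label{line}
If $T_0$ is large enough, then \eqref{right} holds.
\end{lemma}

\begin{proof}
We choose a large $\kappa$, then $q_1=\min\{\eta,1/(40\kappa)\}$, and then a large $T_0$. Fix $t>T_0$ and write $m=m(t)$. By Lemma \ref{layer} we may assume $m\le\eta$. For $T_0\le s\le t$ put
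\[
\ell(s)=Y(t)\mp m(t-s),\qquad \zeta=x-\ell(s),\qquad q=\zeta/s,\qquad e(s)=\eta\,(T_0/s)^{3/4},
\]
and on $0\le q\le q_1$ define
\[
B^\pm(s,x)=U(\zeta)+\frac q2\pm\big(\kappa q^2+m+e(s)\big).
\]
These functions take values in $[-4\eta,4\eta]$. Hence $f'(B^\pm)=f'(U+q/2)\pm\gamma(\kappa q^2+m+e)$ with $\gamma\ge1.9$. Put $\vartheta=\frac12\pm2\kappa q\in[0.45,0.55]$. Using $U''=f'(U)U'$, we find
\[
\pm\cN B^\pm=\Big(U'+\frac\vartheta s\Big)\big[\gamma(\kappa q^2+m+e)-m\big]-\frac{2\kappa}{s^2}-\frac{3e}{4s}\pm F,
\]
where
\[
F=U'\big[f'(U+q/2)-f'(U)\big]+\frac\vartheta s\big[f'(U+q/2)-q\big].
\]
Since $f''(k)=2+O(k)$,
\[
F=\frac{\zeta U'+U}{s}\pm\frac{4\kappa qU}{s}+O\Big(U'q(|U|+q)+\frac{U^2+q^2}{s}\Big).
\]
By \eqref{tail}, $|F|\le C_0U's^{-1}\ln s+C_0q^2/s+C_\kappa s^{-2}$, with $C_0$ independent of $\kappa$. As $\vartheta\gamma\ge0.85$,
\[
\pm\cN B^\pm\ge U'\Big(e-\frac{C_0\ln s}{s}\Big)+(0.85\kappa-C_0)\frac{q^2}s+\frac{e}{10s}-\frac{C_\kappa}{s^2}\ge0
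\]
for large $\kappa$ and $T_0$, because $e\ge\eta s^{-3/4}$.

We check that $\pm(B^\pm-u)\ge0$ on the parabolic boundary. By \eqref{m}, $\pm(Y(s)-\ell(s))\ge0$. On $\zeta=0$ this gives $\pm(u+\eta)\le0$, as required. Since $U(z)+u^r(z/s)$ increases in $z$, it also gives $\pm(u-U(\zeta)-u^r(q))\le\Delta(s)$. For large $\kappa$ we have $|u^r(q)-q/2|\le\kappa q^2/2$, and so
\[
\pm(B^\pm-u)\ge\tfrac12\kappa q^2+e(s)-\Delta(s).
\]
By \eqref{qual}, for large $T_0$ this is nonnegative both at $s=T_0$ and at $q=q_1$. The comparison principle at $s=t$ gives \eqref{right} for $z\le q_1t$. For $z\ge q_1t$ it holds because $\phi$ is bounded.
\end{proof}

\head{Estimate to the left of the shock.} By Lemmas \ref{far}(4) and \ref{layer}, there is $A_0>0$ with the following property. For $z\le-A_0$ and large $t$, every mean of $f'$ between two of the values $u$, $u^-$, $U$ is at least $\lambda/2+|\dot Y|$.

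\begin{lemma}\label{exp}
For large $t$, $|u-u^-|+|J-J^-|\le Ce^{\lambda z/8}$. Moreover \eqref{Wleft} holds, and
\begin{equation}\label{ode}
|\phi(t,z)|\le C\sup_{z\le y\le0}|J(t,Y(t)+y)|\qquad(z\le0).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=W-W^-$, and fix a large $T$. On $z\le-A_0$, $t\ge T$, the function $Ke^{\lambda z/4}$ is a supersolution of \eqref{diff}. For large $K$ it dominates $|D|$ at time $T$, by Lemma \ref{far}(3), and its slope at $z=-A_0$ exceeds $\sup|D_x|$. So $\pm D-Ke^{\lambda z/4}$ has no positive maximum, and $|D|\le Ke^{\lambda z/4}$. Interpolation with the bounded higher derivatives gives $|D_x|+|D_{xx}|\le Ce^{\lambda z/8}$, which is trivial for $z\ge-A_0$. This is the first claim. Since $D(t,Y)=\int_{-\infty}^0(u-u^-)\,dz$, dominated convergence gives \eqref{Wleft}.

Finally, $\phi_z=a\phi-J$ and $\phi(t,0)=0$, where $a$ is the mean of $f'$ between $u$ and $U$. This coefficient is bounded, and it is at least $\lambda/2$ for $z\le-A_0$. Integration from $0$ to $z$ gives \eqref{ode}.
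\end{proof}

\head{Estimate of the shock velocity.} The incoming perturbation is measured by
\[
\beta(t)=|v(t,Y(t))|+\|v_x(t)\|_{W^{1,\infty}} .
\]
By Lemma \ref{far}(4),
\begin{equation}\label{beta}
\beta\le C\e,\qquad |J^-_x|\le C\beta,\qquad |J^-|\le C\min\{\e,(1+|z|)\beta\}.
\end{equation}

\begin{lemma}\label{loop}
For each $K\ge1$ there is $\nu>0$ with the following property. Let $\omega$ be locally Lipschitz on $[T_0,\infty)$, and suppose that
\[
\omega\ge\beta+t^{-3/4},\qquad \int_s^t\omega\le K(t-s)\,\omega(t)\quad(T_0\le s<t),\qquad |\dot\omega|\le\nu\omega\ \text{ for a.e.\ large }t.
\]
Then $m(t)+\sup_{z\le0}|J-J^-|\le C_\omega\,\omega(t)$ for $t>T_0$.
\end{lemma}

\begin{proof}
Let $A\ge2$ be chosen below, and require $\nu\le A^{-2}$. For a large $t_1$ put
\[
N=1+\sup_{T_0\le t\le t_1}|\dot Y|/\omega<\infty,
\]
so that $m\le KN\omega$ on $(T_0,t_1]$. In this proof $C$ does not depend on $A$, $\omega$ or $t_1$. The constant $C_A$ and the large time $T_A$ may depend on $A$ and $\omega$, but not on $t_1$.

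\emph{Step 1: the flux at $z=A$.} We have
\[
\phi_t+(f'(u)-\dot Y)\phi_z-\phi_{zz}=U'\big(\dot Y+f'(U)-f'(u)\big).
\]
Let $T_A\le t\le t_1$. On $[t-A^2,t]\times[A/2,2A]$, Lemma \ref{line} gives $|\phi|\le CKN\omega(t)$. By Lemma \ref{layer} and \eqref{tail}, the drift is at most $C/A$ there, and the right side is at most $CKN\omega(t)/A^2$. The interior gradient estimate, rescaled by $A$, gives $|\phi_z(t,A)|\le CKN\omega(t)/A$. Since $J=f(u)-f(U)-\phi_z$ and $|u|+|U|\le C/A$ at $z=A$,
\begin{equation}\label{JA}
|J|\le\frac{CKN}{A}\,\omega(t)\qquad\text{at }z=A .
\end{equation}

\emph{Step 2: the flux on $z\le A$.} By Lemma \ref{exp} and \eqref{beta},
\[
|\cL(J-J^-)|=|(f'(u)-f'(u^-))J^-_x|\le Ce^{\lambda z/8}\omega .
\]
Take a smooth $\chi\le\lambda/8$ that equals $\lambda/8$ for $z\le-A_0-1$ and equals $-1-\sup|f'(u)-\dot Y|$ for $z\ge-A_0$. Let $g''=\chi g'$, $g(-\infty)=0$ and $g(A)=1$. Then $g$ is increasing and is a multiple of $e^{\lambda z/8}$ near $-\infty$. For $z\le A$ and large $t$,
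\[
\cL[g(z)]=(f'(u)-\dot Y-\chi)g'\ge\min\{1,\lambda/4\}\,g'\ge2\nu_Ag,
\]
with $\nu_A>0$ independent of $\omega$. Set $\nu=\min\{\nu_A,A^{-2}\}$. Then $\cL(\omega g)\ge\nu_A\omega g$. We apply the maximum principle on $z\le A$, using Lemma \ref{exp} at time $T_A$, and \eqref{JA} and \eqref{beta} at $z=A$. This gives
\begin{equation}\label{JJ}
|J-J^-|\le\Big(C_A+\frac{CKN}{A}\Big)\omega(t)\,g(z)\qquad(z\le A,\ T_A\le t\le t_1).
\end{equation}

\emph{Step 3: absorption.} We have $u_x(t,Y)\to f(-\eta)>0$ and $\cL J=0$. By \eqref{Y} and the interior gradient estimate, $|\dot Y(t)|$ is at most $C$ times the supremum of $|J|$ over $|z|\le1$ and the times in $[t-1,t]$. Since $g\le1$, \eqref{JJ} and \eqref{beta} give $|\dot Y|\le(C_A+CKN/A)\omega$ on $[T_A+1,t_1]$. On $[T_0,T_A+1]$ we have $|\dot Y|\le C_A\omega$. Hence $N\le C_A+CKN/A$. Choose $A\ge2CK$. Then $N\le2C_A$ for all $t_1$, and \eqref{JJ} completes the proof.
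\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Lemma \ref{line} gives \eqref{right}. By \eqref{rate} and \eqref{beta}, Lemma \ref{loop} applies with $K=2$ and $\omega=C\e$. With \eqref{ode} this gives \eqref{left}.

Let $h\in L^2$. Then $\int_0^\infty\|v_x\|_{L^2}^2dt<\infty$, and interior estimates for the linear equation satisfied by $v_x$ give
\[
\sup_{n\le t\le n+1}\|v_x(t)\|_{W^{1,\infty}}^2\le C\int_{n-1}^{n+1}\|v_x\|_{L^2}^2dt\qquad(n\ge2).
\]
For large $t$, with the right sides evaluated at $x=Y(t)$,
\[
\frac d{dt}\int_{-\infty}^{Y}\frac{v^2}2dx\le\frac{\dot Yv^2}2-\int_0^vkf'(u_-+k)\,dk+vv_x\le-\frac\lambda4v^2+Cv_x^2 .
\]
Thus $v(t,Y(t))$ is square integrable. So is its time derivative, which is $O(\|v_x\|_{W^{1,\infty}})$. Consequently
\begin{equation}\label{sum}
\sum_{n\ge2}\ \sup_{n\le t\le n+1}\beta(t)^2<\infty .
\end{equation}

We build a square integrable majorant by the iteration of Rubio de Francia \cite{RdF}. Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator on $\R$, let $K=2\|\mathcal M\|_{L^2\to L^2}$, and take $\nu$ from Lemma \ref{loop}. Put
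\[
\omega_0(t)=\sup_{s\ge T_0}e^{-\nu|t-s|}\big(\beta(s)+s^{-3/4}\big),\qquad \omega=\sum_{n\ge0}K^{-n}\mathcal M^n\omega_0 .
\]
By \eqref{sum}, $\omega_0\in L^2(\R)$. Hence $\omega\in L^2(\R)$ and $\mathcal M\omega\le K\omega$. Since $\mathcal M$ is monotone and commutes with translations, $\omega$ inherits from $\omega_0$ the inequality $\omega(t+s)\le e^{\nu|s|}\omega(t)$. So Lemma \ref{loop} applies. With \eqref{ode} and \eqref{beta}, it gives $m\le C\omega$, and $|\phi|\le C(1+|z|)\omega$ for $z\le0$.
\end{proof}

\head{The potential on the characteristic side.} The choice of $w$ below is suggested by the identity
\[
-\frac1z+\frac z{2t}=-\partial_z\ln\big(zt^{-3/2}e^{-z^2/4t}\big).
\]
It says that, to leading order, the tail plus the fan is the Hopf--Cole transform of a solution of the heat equation that vanishes at the shock.

\begin{proof}[Proof of Proposition \ref{P2}]
We proved \eqref{Wleft} in Lemma \ref{exp}. For $z\ge0$ and $s\ge T_0$ put
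\[
w(s,z)=W(s,Y(s)+z)-\int_0^zU-\frac{z^2}{4s}-\frac32\ln s,\qquad \psi=w_z=\phi-\frac z{2s}.
\]
Write $f(k)=k^2+f_3(k)$, so that $|f_3'(k)|\le Ck^2$ on bounded sets. Substituting $u=U+z/(2s)+\psi$ into $W_t=u_x-f(u)$, we obtain
\begin{equation}\label{w}
w_s=w_{zz}+\Big(\frac2z-\frac zs\Big)w_z+\dot Y\Big(\frac z{2s}-\frac1z\Big)+\mathcal R,
\end{equation}
where
\[
\mathcal R=-\Big(U+\frac1z\Big)\Big(2\psi+\frac zs-\dot Y\Big)-\psi^2+\dot Y\psi-f_3(u)+f_3(U).
\]
Let $q=z/s$ and $m=m(s)$. By \eqref{right} and the boundedness of $\phi$, we have $|\phi|+|\psi|\le C(m+q)$ and $\psi^2+|\phi|^3\le C(m^2+q^3)$. Also $|f_3(u)-f_3(U)|\le C|\phi|(U^2+\phi^2)$. So \eqref{tail} gives
\begin{equation}\label{R}
|\mathcal R|\le C\big[z^{-3/2}(m+q)+m^2+q^3\big].
\end{equation}

Fix $t$. For $T\le s<t$ let
\[
\rho(s,z)=\frac{z^2}{2\sqrt\pi\,\tau^{3/2}}e^{-z^2/4\tau},\qquad \tau=\frac{s(t-s)}t .
\]
This is a probability density on $(0,\infty)$, and it concentrates at $0$ as $s\to t$. With $\dot\tau=\partial_s\tau=2\tau/s-1$ we have
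\[
\rho_s=-\frac{\dot\tau}{2\tau}(z\rho)_z,\qquad -\rho_z+\Big(\frac2z-\frac zs\Big)\rho=-\frac{\dot\tau}{2\tau}z\rho,
\]
\[
\int_0^\infty z\rho\,dz=4\sqrt{\frac\tau\pi},\qquad\int_0^\infty\frac\rho z\,dz=\frac1{\sqrt{\pi\tau}},\qquad\int_0^\infty z^a\rho\,dz=C_a\tau^{a/2}\quad(a>-3).
\]
Multiply \eqref{w} by $\rho$ and integrate by parts. There are no boundary terms, since $\rho$ vanishes at $z=0$ and $w$ grows at most quadratically. The terms containing $w_z$ cancel, and we are left with
\[
\frac d{ds}\int_0^\infty\rho w\,dz=\frac{\dot\tau}{\sqrt{\pi\tau}}\,\dot Y+\int_0^\infty\rho\,\mathcal R\,dz .
\]
By \eqref{R} and $\tau\le s$,
\[
\int_0^\infty\rho|\mathcal R|\,dz\le C\big(m\tau^{-3/4}+m^2+s^{-1}\tau^{-1/4}+s^{-3/2}\big).
\]
The integral over $[T,t]$ of the last two terms is at most $CT^{-1/4}$. Integration in $s$ gives \eqref{Wright} with $c(T,t)=\int\rho(T,z)w(T,z)\,dz$. This converges as $t\to\infty$, because $T(t-T)/t\to T$.
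\end{proof}

\section{Appendix}

Here we prove \eqref{energy}. We already know that $\dot Y\in L^2$, and on bounded time intervals the rest is standard $L^2$ theory. So let $t$ be large.

As in \cite{HWZ}, we give a smooth rarefaction the same shift as the shock. Let $R(t,z)$ solve $R_t+f(R)_z=0$ with $f'(R(0,z))=\lambda_+\chi(z)$. Here $\chi$ is smooth and nondecreasing, equals $0$ for $z\le0$ and $1$ for $z\ge1$, and $\chi'$ is unimodal. Along characteristics, $\Theta=f'(R)$ satisfies
\[
\Theta_z=\frac{a}{1+ta},\qquad \Theta_{zz}=\frac{a'}{(1+ta)^3},\qquad a=\lambda_+\chi',\quad |a'|\le C\sqrt a .
\]
Hence $R=0$ for $z\le0$, $R\le Cz/t$ for $z\ge0$, and
\[
|R-u^r(z/t)|+|R_z|+\|R_{zz}\|_{L^1}\le C/t,\qquad \|R_{zz}\|_{L^\infty}\le Ct^{-1/2}.
\]
Put $\tilde u=U+R$ and $\varphi=\phi-R$. By Theorem \ref{T1}, $\|\varphi\|_{L^\infty}\le Ct^{-1/3}$. We have
\begin{gather*}
\varphi_t+[f(\tilde u+\varphi)-f(\tilde u)]_z-\dot Y(\varphi_z+\tilde u_z)-\varphi_{zz}=-F,\\
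F=(f'(\tilde u)-f'(U))U'+(f'(\tilde u)-f'(R))R_z-R_{zz}.
\end{gather*}
By \eqref{tail}, $\|F\|_{L^1}\le Ct^{-1}\ln t$ and $\|F\|_{L^\infty}\le Ct^{-1/2}$. Multiplication by $\varphi$ gives
\[
\frac12\frac d{dt}\|\varphi\|_{L^2}^2+\|\varphi_z\|_{L^2}^2+\int\big[f(\tilde u+\varphi)-f(\tilde u)-f'(\tilde u)\varphi\big]\tilde u_z\,dz=\dot Y\int\varphi\tilde u_z\,dz-\int F\varphi\,dz .
\]
On $z\ge0$ both $u$ and $\tilde u$ lie in $[-\eta,u_++\eta]$, so the bracket is at least $c\varphi^2$. On $z\le0$ we have $\varphi=\phi$. Since $\tilde u_z>0$ and $\int\tilde u_z\,dz=u_+-u_-$,
\[
\frac d{dt}\|\varphi\|_{L^2}^2+\|\varphi_z\|_{L^2}^2+c\int\varphi^2\tilde u_z\,dz\le C\Big(|\dot Y|^2+\int_{-\infty}^0\phi^2U'dz+t^{-4/3}\ln t\Big).
\]
The right side is integrable in time, by Proposition \ref{P1}. The equation then shows that $\varphi_t-\varphi_{zz}\in L^2_tL^2_z$. Hence $\varphi$ is bounded in $H^1$ and $\varphi_{zz}\in L^2_tL^2_z$. Finally, $R_{zz}\in L^2_tL^2_z$, and $R(t,\cdot-Y)-u^r(\cdot/t)$ is bounded in $H^1$ because $|Y|\le C\sqrt t$. This proves \eqref{energy}.\qed

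\begin{thebibliography}{99}

\bibitem{An} S. Angenent. The zero set of a solution of a parabolic equation. J. Reine Angew. Math., 390:79--96, 1988.

\bibitem{BBHR} J. Berestycki, \'E. Brunet, S. C. Harris and M. I. Roberts. Vanishing corrections for the position in a linear model of FKPP fronts. arXiv:1510.03329.

\bibitem{DYY} Z. Ding, Q. Yuan and Y. Yuan. Global stability of scalar shocks: a sharp criterion, estimates uniform in viscosity, and shock shifts. arXiv:2612.36475.

\bibitem{EHK} N. Eun, S. Han and J. Kim. Large-time behavior towards composite waves of degenerate shock and rarefaction wave for modified KdV--Burgers equation. arXiv:2609.20591.

\bibitem{FS} H. Freist\"uhler and D. Serre. $L^1$ stability of shock waves in scalar viscous conservation laws. Comm. Pure Appl. Math., 51:291--301, 1998.

\bibitem{Ga} A. V. Gasnikov. Convergence in the form of a solution to the Cauchy problem for a quasilinear parabolic equation with a monotone initial condition to a system of waves. Comput. Math. Math. Phys., 48:1376--1405, 2008.

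\bibitem{He1} G. M. Henkin. Asymptotic structure for solutions of the Cauchy problem for Burgers type equations. J. Fixed Point Theory Appl., 1:239--291, 2007.

\bibitem{He2} G. M. Henkin. Burgers type equations, Gelfand's problem and Schumpeterian dynamics. J. Fixed Point Theory Appl., 11:199--223, 2012.

\bibitem{HST} G. M. Henkin, A. A. Shananin and A. E. Tumanov. Estimates for solutions of Burgers type equations and some applications. arXiv:math/0411158.

\bibitem{HS} Y. Hu and R. Song. Time-asymptotic stability of composite waves of degenerate Oleinik shock and rarefaction for non-convex conservation laws with Cattaneo's law. arXiv:2601.12216.

\bibitem{HWZ} F. Huang, Y. Wang and J. Zhang. Time-asymptotic stability of composite waves of degenerate Oleinik shock and rarefaction for non-convex conservation laws. arXiv preprint, August 2024.

\bibitem{IO} A. M. Il'in and O. A. Oleinik. Asymptotic behavior of solutions of the Cauchy problem for some quasilinear equations for large values of the time. Mat. Sb., 51(93):191--216, 1960.

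\bibitem{KKS} M.-J. Kang, B. Kwon and W. Shim. Uniform stability of degenerate Oleinik shock and rarefaction waves under large perturbations. arXiv:2609.26351.

\bibitem{LPR} J. Lin, D. E. Pelinovsky and B. de Rijk. On the extinction of multiple shocks in scalar viscous conservation laws. arXiv:2403.04628.

\bibitem{MN} A. Matsumura and K. Nishihara. Asymptotic stability of traveling waves for scalar viscous conservation laws with non-convex nonlinearity. Comm. Math. Phys., 165:83--96, 1994.

\bibitem{NS} \emph{Orbital stability and an explicit asymptotic shift formula for isentropic Navier--Stokes shocks of arbitrary strength under large perturbations}. arXiv:2612.40865.

\bibitem{RdF} J. L. Rubio de Francia. Factorization theory and $A_p$ weights. Amer. J. Math., 106:533--547, 1984.

\bibitem{We} H. F. Weinberger. Long-time behavior for a regularized scalar conservation law in the absence of genuine nonlinearity. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 7:407--425, 1990.

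\end{thebibliography}
\end{document}
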